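\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qtn}[thm]{Question}

\newcommand{\MF}{\mathcal{MF}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title{Short proofs for flip-graphs of non-orientable filling surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_n$ be a non-orientable filling surface with $n$ marked points on its privileged boundary. According to a theorem of Panda, Parlier, and Pournin, the diameter of its modular flip-graph has a growth rate between $5/2$ and $4$. We give a short proof in which $4$ is replaced by $3$. This also covers their refined upper bound for one-holed surfaces of demigenus at least $3$. Their remaining bound, $23/8$ in demigenus $2$, turns out to be false: we show that the growth rate is then exactly $3$. We also shorten the proof that it is $5/2$ for the M\"obius strip.
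\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

A \emph{filling surface} $\Sigma$ is a compact connected surface with a \emph{privileged} boundary component and finitely many marked points elsewhere, at least one of them on each of the other boundary components. Interior marked points are called \emph{punctures}. Marking $n\geq1$ points on the privileged boundary gives a surface $\Sigma_n$. A \emph{triangulation} of $\Sigma_n$ is a maximal family of non-crossing arcs between marked points, taken up to isotopy, and a \emph{flip} exchanges the diagonals of the quadrilateral formed by two distinct adjacent triangles. Triangulations and flips are the vertices and edges of the flip-graph $\F(\Sigma_n)$, which is connected \cite{Hatcher}. Its quotient by the homeomorphisms of $\Sigma_n$ that fix the privileged boundary pointwise is a finite graph, the \emph{modular flip-graph} $\MF(\Sigma_n)$.

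The growth rate $c_\Sigma$ of its diameter is the limit of $\diam(\MF(\Sigma_n))/n$. It is $2$ for the disk \cite{Pournin,STT}. Parlier and Pournin proved that it is at most $4$ for orientable surfaces, that it is $3$ for the three-holed sphere \cite{PP17}, and that it is at least $5/2$ in positive genus \cite{PP18}. Call $\Sigma$ \emph{one-holed} when it has one boundary component and no puncture. If such a surface is non-orientable, it is a disk with $g$ cross-caps, and $g$ is its \emph{demigenus}. The main theorem of Panda, Parlier, and Pournin \cite[Theorem 1.1]{PPP} makes three assertions about a non-orientable filling surface $\Sigma$:
\begin{enumerate}
\item[(a)] $5/2\leq c_\Sigma\leq4$,
\item[(b)] $c_\Sigma\leq4-1/(2g)$ if $\Sigma$ is one-holed of demigenus $g\geq3$, and
\item[(c)] $c_\Sigma\leq23/8$ if $\Sigma$ is one-holed of demigenus $2$.
\end{enumerate}

Our first goal is a short proof of (a) and (b), in the following stronger form.

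\begin{thm}\label{thm.main}
For every non-orientable filling surface $\Sigma$, there is a constant $\kappa_\Sigma$ such that, for all $n\geq1$,
$$
\frac{5}{2}n-3\leq\diam(\MF(\Sigma_n))\leq3n+\kappa_\Sigma.
$$
\end{thm}

These bounds hold for each $n$, so they apply to both the lower and the upper limit of $\diam(\MF(\Sigma_n))/n$. We neither use nor prove that these two limits always agree. (In \cite{PPP,PP17} this is inferred from the diameter being monotone and linearly bounded, which is not enough by itself.) One may read $c_\Sigma$ as either of them.

The upper bound comes from one count, which replaces the two separate constructions that \cite{PPP} imports from \cite{PP17} and \cite{PP18}. We build fans as in \cite{STT} and cut off ears as in \cite{PP17}. The new point is to average over an order of the boundary and its reverse.

For the lower bound we borrow the contractions of \cite{Pournin,PP17} and the zigzag triangulations of \cite{PPP,PP17,PP18}. The shape of the recursion, which gains $3$, $5$, or $8$ flips for one, two, or three vertices, is also that of \cite{PPP}. The simplification is that we always contract the same arcs in the same order, and only record the triangle on the next arc to be contracted. There is then no need to classify flips by the arcs they cross, to rearrange a geodesic, or to change the triangulations during the induction.

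Our second goal is to settle (c). It concerns a single surface, the one-holed Klein bottle $\K$, and it is false.

\begin{thm}\label{thm.klein}
For all $n\geq1$, $\diam(\MF(\K_n))\geq3n-16$. Hence $c_\K=3$.
\end{thm}

The argument for (c) in \cite{PPP} assumes that, as on the torus, there is only one way up to homeomorphism to cut the surface into a disk along two loops. On the Klein bottle, both gluing patterns $aabb$ and $abab^{-1}$ occur.

Our third goal is a shorter proof of the following bound from \cite{PPP} for the unpunctured M\"obius strip $\M$. It shows that $5/2$ is optimal in Theorem~\ref{thm.main}.

\begin{thm}\label{thm.mobius}
For all $n\geq1$, $\diam(\F(\M_n))\leq\lfloor5n/2\rfloor$. Hence $c_\M=5/2$.
\end{thm}

The lower bound on the diameter is stated in \cite{PPP} as $\lfloor5n/2\rfloor-2$. After rounding, ours is the same for odd $n$ and is one less for even $n$. This has no effect on $c_\Sigma$, and the larger value fails for $\M_4$ (see Remark~\ref{rem.even}).

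These results leave the following open.

\begin{qtn}
Is $c_\Sigma$ equal to $3$ for every non-orientable one-holed surface $\Sigma$ other than the M\"obius strip?
\end{qtn}

The two bounds of Theorem~\ref{thm.main} are proven in Sections~\ref{sec.2} and~\ref{sec.3}, which do not depend on the later sections. Theorem~\ref{thm.mobius} is proven in Section~\ref{sec.4} and Theorem~\ref{thm.klein} in Section~\ref{sec.5}.

\section{An upper bound for all filling surfaces}\label{sec.2}

We begin with some terminology. A \emph{boundary arc} joins consecutive marked points along the privileged boundary. In a triangulation, it is a side of one triangle, whose opposite corner is called its \emph{apex}. A triangle that contains the two boundary arcs at a vertex $v$ is the \emph{ear} at $v$. A flip is \emph{incident} to an arc when that arc is a side of its quadrilateral.

If $n\geq2$, \emph{contracting} a boundary arc $\alpha$ shrinks it to a point and collapses its triangle to an arc. This gives a triangulation of $\Sigma_{n-1}$. The quadrilateral of a flip incident to $\alpha$ collapses to a triangle, so that flip disappears, while every other flip remains a flip. Contracting $\alpha$ all along a path therefore shortens the path by the number of flips incident to $\alpha$.

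Any triangulation $T$ of $\Sigma_n$ can be cut open into a triangulated polygon: choose a spanning tree of its dual graph, and cut along the interior arcs that this tree does not cross. We call them the \emph{cut arcs}. By Euler's formula, the polygon has $n+r$ sides, where $r$ only depends on $\Sigma$.

Orient the privileged boundary and let $S$ be a set of $m\geq3$ of its marked points. A \emph{block} consists of a point $s$ of $S$, its \emph{root}, and of the points that follow $s$ before the next point of $S$. Call a triangulation \emph{combed} when, in each block, the points other than the root can be cut off as ears one after the other, starting next to the root. All combed triangulations share these $n-m$ triangles, and they only differ within a copy of $\Sigma_m$.

\begin{lem}\label{lem.comb}
If $S$ contains all the endpoints of the cut arcs of $T$ that lie on the privileged boundary, then $T$ can be combed in at most
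$$
\frac{3}{2}(n-m)+3(m+r-2)
$$
flips.
\end{lem}

\begin{proof}
We work in the polygon, where each block is a run of consecutive vertices. Let $s$ be a root and $x$ the next point of its block. Flip the diagonals at $x$ one by one, starting on the side of $s$. Each is replaced by a diagonal at $s$, and we end with an ear at $x$, which we cut off. The net effect is to contract the side $sx$. The cost is one flip for each triangle at $x$ other than the one that collapses, and we charge one flip to each of these triangles. Repeat until the block is reduced to its root, and then treat another block.

In this process, $m+r-2$ triangles survive. Each is charged at most three times, once per vertex. Each of the other $n-m$ triangles has at least two vertices in some block $B$. It is charged at most once while $B$ is treated: after one charge it has the root of $B$ as a vertex, so it collapses as soon as another of its vertices is reached. It receives at most one other charge, and only if its third vertex is in a block treated before $B$.

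Now run the process twice from $T$, with the blocks in opposite orders. Over the two runs, a collapsing triangle is charged at most three times and a surviving one at most six times. The cheaper run proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm.main}]
Set $m=2r+3$. We may assume that $n\geq m$. The cut arcs of two given triangulations have at most $2r$ endpoints in total, so some set $S$ of $m$ points satisfies the condition of Lemma~\ref{lem.comb} for both. Comb the two triangulations and join the results within $\Sigma_m$. This gives
$$
\diam(\MF(\Sigma_n))\leq3(n-m)+6(m+r-2)+\diam(\MF(\Sigma_m)),
$$
where $m$ and $r$ do not depend on $n$.
\end{proof}

This proof also applies to orientable filling surfaces.

\section{Distant triangulations of non-orientable surfaces}\label{sec.3}

Let $Z_n$ be the zigzag strip with vertices $0$ to $n+1$ and triangles
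$$
t_i=(i-1,i,i+1),\qquad1\leq i\leq n,
$$
laid out from left to right. Its \emph{rungs} are the arcs $\zeta_i=(i,i+1)$, where $0\leq i\leq n$. The third side of $t_i$ is $\alpha_i=(i-1,i+1)$. Once $0$ is identified with $1$ and $n+1$ with $n$, the rungs $\zeta_0$ and $\zeta_n$ are loops, and $\alpha_1$ to $\alpha_n$ form a circle whose vertices read
$$
\ldots,5,3,1,2,4,6,\ldots
$$
We label the privileged boundary of $\Sigma_n$ in the same way.

Assume that $\Sigma$ is non-orientable and that $n\geq2$. We denote by $A_n^-$ any triangulation of $\Sigma_n$ that contains the part $t_1\cup\dots\cup t_{n-1}$ of the strip and in which $\zeta_0$ bounds a copy of $\M_1$. The rest of the topology of $\Sigma$ lies between $\zeta_{n-1}$ and $\alpha_n$, and these two arcs coincide when $\Sigma=\M$. We denote by $A_n^+$ any triangulation from which the vertices $1$ to $n-1$ can be cut off as ears in this order.

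The latter property is preserved by the homeomorphisms that fix the privileged boundary. Since paths in $\MF(\Sigma_n)$ lift to $\F(\Sigma_n)$, it suffices to bound the least length $\ell_n$ of a path in $\F(\Sigma_n)$ from some $A_n^-$ to some $A_n^+$.

Contracting $\alpha_1$ and lowering the labels by one turns $A_n^\pm$ into $A_{n-1}^\pm$. Take a path of length $\ell_n$ and let $f_k$ be the number of flips incident to $\alpha_k$ once $\alpha_1$ to $\alpha_{k-1}$ have been contracted. For $1\leq k\leq n-2$,
\begin{equation}\label{eq.rec}
\ell_n\geq f_1+\dots+f_k+\ell_{n-k}.
\end{equation}

We follow apexes in the universal cover of $\Sigma$ minus its punctures. There, the lifts of the marked points lie on a circle, arcs are chords, and a triangle is determined by its vertices. Two lifts of the strip of $A_n^-$ meet at a given lift of the vertex $1$. We give the vertices $0,1,2,3,4$ of the strip the names $1,1',2,3',4$ in one lift and $1'',1,2'',3,4''$ in the other. They appear on the circle in the order
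$$
1'',\ 2'',\ 4'',\ 3,\ 1,\ 2,\ 4,\ 3',\ 1',
$$
and ``between'' will mean strictly between, for this order. The points $3,1,2,4$ are consecutive on a lift of the boundary. (Omit $4$ and $4''$ if $n=3$.) Thus $t_1$ lifts to $(1,2,1')$ and the ear at $1$ lifts to $(3,1,2)$.

The arcs $\alpha_1$ and $\zeta_1$ bound a copy $W$ of $\M_2$, and $t_1$ is the ear of $W$ at $2$. Let $t_1^*$ be the ear of $W$ at $1$. It lifts to $(2'',1,2)$, and one of its sides is a loop.

\begin{lem}\label{lem.two}
Assume that $n\geq3$, and only count the flips incident to $\alpha_1$.
\begin{enumerate}
\item[(i)] Changing $t_1$ into the ear at $1$ takes at least two flips. If exactly two are used, then the intermediate apex lies between $2$ and $1'$.
\item[(ii)] Changing $t_1$ into $t_1^*$ takes at least three flips.
\end{enumerate}
\end{lem}

\begin{proof}
A flip that destroys $t_1$ removes $\zeta_1$ or $\zeta_0$. In the first case, the new triangle on $\alpha_1$ leaves $W$ and its apex is between $2$ and $1'$. In the second, it lies in $W$ and has two corners at the vertex $1$. It is never $t_1^*$ or the ear at $1$. Moreover, the quadrilateral of a flip that creates the ear at $1$ has only one corner at that vertex. This proves (i).

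By symmetry, a triangle on $\alpha_1$ that is one flip away from $t_1^*$ either leaves $W$ and has its apex between $2''$ and $1$, or lies in $W$ and has two corners at the vertex $2$. No triangle is therefore one flip away from both $t_1$ and $t_1^*$, which proves (ii).
\end{proof}

In particular, $f_k\geq2$ whenever $k\leq n-2$.

\begin{lem}\label{lem.four}
If $n\geq5$ and $f_1=f_2=2$, then $f_3\geq4$.
\end{lem}

\begin{proof}
We use the same clock for the path and for its contractions. Contracting $\alpha_1$ sends $1'',1,1'$ to points $p'',p,p'$, and further contracting $\alpha_2$ sends these to $q'',q,q'$. By Lemma~\ref{lem.two}, the successive apexes are
$$
\begin{array}{lll}
1',\ x,\ 3&\mbox{for }\alpha_1=(1,2),&\mbox{with $x$ between $2$ and $1'$},\\
p'',\ y,\ 4&\mbox{for }\alpha_2=(3,p),&\mbox{with $y$ between $p''$ and $3$}.
\end{array}
$$
The second flip at $\alpha_1$ has quadrilateral $(3,1,2,x)$, which collapses to the triangle $(3,p,x)$. So $x$ is one of $p''$, $y$, and $4$, and its position forces $x=4$.

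In the twice contracted path, the triangle on $\alpha_3$ is initially $t=(q,4,q')$, which plays the role of $t_1$. Another lift of $t$ is $(q'',4'',q)$.

Suppose that $y=4''$. The second flip at $\alpha_2$ has quadrilateral $(4'',3,p,4)$, which collapses to $t^*=(4'',q,4)$. By Lemma~\ref{lem.two}, three flips at $\alpha_3$ are needed to reach $t^*$. A fourth must follow, because the final ear has no loop among its sides.

Suppose that $y\neq4''$. The first flip at $\alpha_1$, say at time $s$, has quadrilateral $(1,2,4,1')$, which collapses to $(p,4,p')$. Hence $t$ is present at time $s$. Another lift of $(p,4,p')$ is $(p'',4'',p)$, which overlaps the initial triangle $(p'',3,p)$ on $\alpha_2$. So the first flip at $\alpha_2$ occurs before time $s$. Its quadrilateral $(p'',y,3,p)$ collapses to $(q'',y,q)$, which overlaps $(q'',4'',q)$ and differs from it. Thus $t$ is destroyed and restored by time $s$. This takes two flips at $\alpha_3$, and two more follow by Lemma~\ref{lem.two}.
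\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm.main}]
There is nothing to prove if $n=1$. No interior arc of $A_2^+$ ends at $1$, whereas in $A_2^-$ both $\zeta_0$ and the loop inside it do. Of these, $\zeta_0$ must be flipped first, and this creates a third arc that ends at $1$. Hence $\ell_2\geq3$, and (\ref{eq.rec}) gives $\ell_3\geq5$ and $\ell_4\geq7$. If $n\geq5$, the two lemmas show that
$$
f_1\geq3,\qquad\mbox{or}\qquad f_1+f_2\geq5,\qquad\mbox{or}\qquad f_1+f_2+f_3\geq8.
$$
In each case, $\ell_n\geq5n/2-3$ follows from (\ref{eq.rec}) by induction.
\end{proof}

\section{Short paths in $\F(\M_n)$}\label{sec.4}

The paths in this section are those of \cite{PPP}, but the next lemma replaces the study of central triangles carried out there. Identify the boundary of $\M_n$ with $\mathbb{R}/n\mathbb{Z}$. A non-separating interior arc is determined by its endpoints, and every other interior arc cuts off a disk. Each triangulation has a non-separating arc, and each triangle has zero or two non-separating sides.

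\begin{lem}\label{lem.half}
For any two triangulations of $\M_n$, some closed half of the boundary contains the endpoints of a non-separating arc of each.
\end{lem}

\begin{proof}
For a triangulation $T$, let $H$ be the closed set of the $\theta$ such that $[\theta,\theta+n/2]$ contains the endpoints of a non-separating arc of $T$. Consider the triangles with two non-separating sides. The boundary intervals cut off by their third sides cover the boundary. So for any $\theta$, one of these triangles has vertices $c\leq w\leq d$ in $[\theta,\theta+n]$ and non-separating sides $cw$ and $wd$. Depending on the position of $w$, either $\theta$ or $\theta+n/2$ is in $H$. Hence $H$ has measure at least $n/2$. Two such closed subsets of the circle must meet.
\end{proof}

Cutting $\M_n$ along the non-separating loop at $0$ gives a polygon $\Pi$ with vertices $0,1,\ldots,n,*$, where $n$ and $*$ are copies of $0$. For $1\leq c\leq d<n$, let $C(c,d)$ be the triangulation of $\Pi$ that joins $0$ to $1,\ldots,c$, joins $*$ to $c,\ldots,d$, and joins $n$ to $d,\ldots,n-1$. Let $L(c)$ be obtained from $C(c,c)$ by flipping the diagonal at $*$. In both families, changing one parameter by $1$ is a flip.

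Suppose that $T$ has a non-separating arc $cd$ with $0\leq c\leq d<n$. Cut along that arc and use at most $n-1$ flips to make all the diagonals end at one copy of $0$. For a suitable copy, this produces $L(1)$ if $d=0$, and $C(1,d)$ if $c=0<d$. If $c>0$, one more flip, that of $cd$, produces $C(c,d)$.

\begin{proof}[Proof of Theorem~\ref{thm.mobius}]
As $\M_1$ has only one triangulation, assume that $n\geq2$. By Lemma~\ref{lem.half}, after a rotation we can name two given triangulations $T^-$ and $T^+$ so that they have non-separating arcs with endpoints in $[0,n/2]$, the arc of $T^-$ ending at $0$. Then $T^-$ is within $n-1$ flips of $L(1)$ or of some $C(1,b)$ with $b\leq n/2$. Likewise, $T^+$ is within $n$ flips of some $C(c,d)$ with $d\leq n/2$.

From $L(1)$, one reaches $C(c,d)$ in $d$ flips, through $L(c)$ and $C(c,c)$. From $C(1,b)$, one reaches it in $c-1+|d-b|<\max\{b,d\}$ flips if $c\leq b$. Otherwise one reaches it in $d+1$ flips, through $C(b,b)$, $L(b)$, $L(c)$, and $C(c,c)$. The total is at most $2n+\lfloor n/2\rfloor$.
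\end{proof}

\begin{rem}\label{rem.even}
The diameter of $\F(\M_4)$ is $7$, so the lower bound $\lfloor5n/2\rfloor-2$ of \cite{PPP} fails at $n=4$. To see this, note that every triangulation of $\M_4$ has a non-separating loop or one of the non-separating arcs $02$ and $13$. Indeed, its non-separating arcs are as many as their endpoints, and opposite arcs among $01$, $12$, $23$, $30$ cross. The triangulations that contain a given non-separating arc form the flip-graph of a hexagon, which has diameter $4$, and in which a fan is within $3$ flips of everything.

Say that $T^+$ contains $02$. In $3$ flips it can be made to contain any one of $00$, $22$, and $13$. In $4$ flips it becomes a fan of the hexagon of $11$ or of $33$, as we wish. So it is within $7$ flips of every triangulation.

We are left with $T^-$ containing $00$ and $T^+$ containing $11$ or $22$. In the second case, $T^+$ is within $4$ flips of the fan $C(2,2)$. In the first, it is within $4$ flips of $C(1,1)$, which is within $3$ flips of every triangulation of $\Pi$ except $C(3,3)$. By symmetry, only $C(3,3)$ and its image under $i\mapsto1-i$ remain. Three flips take $C(3,3)$ through $C(1,3)$ to $\{01,02,03,13\}$, which is one flip away from its own image. This again gives $7$ flips, and Theorem~\ref{thm.main} provides the matching lower bound.
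\end{rem}

\section{A lower bound on the diameter of $\MF(\K_n)$}\label{sec.5}

We build two triangulations of $\K_n$ from the strip $Z_n$, with the same boundary labels. For $D_n^-$, glue a copy of $\M_1$ along each of $\zeta_0$ and $\zeta_n$. For $D_n^+$, join $\zeta_0$ to $\zeta_n$ by a triangulated tube, in the non-orientable way. As in Section~\ref{sec.3}, it suffices to bound the length of a path in $\F(\K_n)$ between any two triangulations of these shapes.

Collapsing the boundary of $\K$ to a point gives the closed Klein bottle. An oriented arc then has a \emph{class} in the homology group $\mathbb{Z}\oplus\mathbb{Z}/2$ of that surface. By the classification in \cite{Lickorish}, a simple closed curve on the Klein bottle
\begin{itemize}
\item bounds a disk and has class $0$, or
\item is one-sided and has class $(\pm1,0)$ or $(\pm1,1)$, or
\item separates two M\"obius strips and has class $(\pm2,0)$, or
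\item has an annulus for its complement and has class $(0,1)$.
\end{itemize}
We call these classes \emph{simple}. The first coordinate is the algebraic intersection number with the core of the tube of $D_n^+$. The rungs of $D_n^-$ have class $(\pm2,0)$ and those of $D_n^+$ have class $(0,1)$. No triangulation contains rungs of both kinds, since an annulus contains no M\"obius strip. The key fact is that the difference $(\pm2,1)$ is not simple.

The \emph{label} of $\alpha_i$ is the common class of the two other sides of its triangle, oriented towards the apex. A flip incident to $\alpha_i$ changes it by the class of the opposite side of the quadrilateral, which is simple. The label starts at $(\pm2,0)$, with a sign that alternates with $i$, and ends at $(0,1)$. It therefore changes at least twice.

In the next three lemmas, $n\geq6$ and we consider a path from $D_n^-$ to $D_n^+$ along which \emph{at most three flips are incident to each $\alpha_i$}.

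\begin{lem}\label{lem.ear}
No triangulation along the path has an ear.
\end{lem}

\begin{proof}
At both ends of the path, $t_1$ has two corners at $1$. An ear at $1$ would thus require two flips at $\alpha_1$ before it and two after it. The same goes for an ear at $n$.

Suppose that there is an ear at $i$, with $1<i<n$. The flip that first creates it is incident to $\alpha_{i-1}$ and $\alpha_{i+1}$. Just before that flip, these arcs have the same apex in the universal cover, whereas their initial apexes are the two ends of $\alpha_i$. So they account together for at least three incidences up to that flip, and likewise for three from the last removal of the ear onwards. Both counts must be exactly three. Hence, before the ear appears, one of the two apexes moves in a single flip from one end of $\alpha_i$ to the other. That flip is incident to $\alpha_i$, whose label is $(\pm2,0)$ before and after it. Symmetrically, the label of $\alpha_i$ is $(0,1)$ before and after some later flip incident to it. Two more flips at $\alpha_i$ lie between these, a contradiction.
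\end{proof}

As a consequence, the only arcs of class $0$ along the path are the boundary arcs, and no quadrilateral has two adjacent boundary sides. A flip at $\alpha_i$ therefore changes its label exactly when it has no other boundary side. Call $\alpha_i$ \emph{exceptional} if its first or last flip preserves its label.

\begin{lem}\label{lem.exc}
Either no arc is exceptional, or exactly two arcs $\alpha_j$ and $\alpha_{j+1}$ are.
\end{lem}

\begin{proof}
If the first flip at $\alpha_i$ preserves its label, then the opposite side is a boundary arc at the apex of $t_i$, and the quadrilateral is $t_i\cup t_{i\pm1}$. This is also the first flip at $\alpha_{i\pm1}$, since two others must follow it. The same holds for last flips. So the exceptional arcs come in disjoint pairs $\{\alpha_j,\alpha_{j+1}\}$, and each of them has exactly one intermediate label. That label is simple, is non-zero by Lemma~\ref{lem.ear}, and differs from the initial and final labels by simple classes. Its first coordinate is thus $\pm1$, with the sign of the initial label. The two arcs of a pair have opposite signs.

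Consider the flip that gives one of these two arcs the label $(0,1)$. From then on, its triangle lies in the quadrilateral $t_j\cup t_{j+1}$ of $D_n^+$, and it has a left and a right side across the strip. If the flip introduces the left side, then the removed arc starts leftwards and does not cross the right side. Algebraically, it passes through the tube at most once, and only from left to right. If the flip introduces the right side, it can only pass from right to left. Since the signs are opposite, the left side is introduced for one arc of the pair and the right side for the other.

If there were two pairs, choose in each the arc whose introduced side faces the other pair. After the later of the two flips, both triangles are in place, so the quadrilateral of that flip lies in the strip. The removed arc then misses the tube, although its first coordinate is $\pm1$.
\end{proof}

\begin{lem}\label{lem.count}
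The path has length at least $3n-16$.
\end{lem}

\begin{proof}
The first and last flips of the non-exceptional arcs are at least $2n-4$ distinct flips. We shall find $n-12$ others.

The first flip at $\alpha_i$ removes either its left rung $\zeta_{i-1}$ or its right rung $\zeta_i$. If it is the right one for $\alpha_i$ and the left one for $\alpha_{i+1}$, then these arcs share their first flip and are exceptional. By Lemma~\ref{lem.exc}, the direction switches at most three times as $i$ grows. The same is true of the rungs introduced by the last flips. Call an index $1\leq i<n$ \emph{regular} when neither direction switches between $i$ and $i+1$, and none of $\alpha_{i-1}$ to $\alpha_{i+2}$ is exceptional. At least $n-12$ indices are regular.

Fix a regular $i$ and consider the following flips, each with a distinguished side:
\begin{enumerate}
\item[(i)] those incident to $\alpha_i$ or to $\alpha_{i+1}$, except the first and last at that arc,
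\item[(ii)] those incident to the rung $\zeta_i$ of $D_n^-$, strictly between the first flips at $\alpha_i$ and at $\alpha_{i+1}$, and
\item[(iii)] those incident to the rung $\zeta_i$ of $D_n^+$, strictly between the last flips at $\alpha_i$ and at $\alpha_{i+1}$.
\end{enumerate}
The \emph{step} of such a flip is the class, up to sign, of the side opposite the distinguished one. Let $x_j$ be the label of $\alpha_j$ after its first flip and $y_j$ its label before its last flip. Let $\rho^\pm$ be the class of $\zeta_i$ in $D_n^\pm$, oriented from $\alpha_i$ to $\alpha_{i+1}$.

By symmetry, say that both first flips remove left rungs. The one at $\alpha_i$ creates a triangle to the left of $\zeta_i$ with the same apex as $\alpha_i$. The flips (ii) move that apex, and the first flip at $\alpha_{i+1}$ hands it to $\alpha_{i+1}$. Hence $x_i-x_{i+1}-\rho^-$ is a signed sum of the steps of the flips (ii). Likewise, $y_i-y_{i+1}-\rho^+$ is a signed sum of the steps of the flips (iii), and the differences $y_j-x_j$ come from the flips (i). So $\rho^--\rho^+=(\pm2,1)$ is a signed sum of all the steps. As it is not simple, at least two steps are non-zero. We let $i$ charge the corresponding flips, once per non-zero step.

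A flip charged under (i) has a single boundary side $\alpha_j$, and it is not the first or last flip at $\alpha_j$. Only $j-1$ and $j$ can charge it under (i).

A flip charged under (ii) has no boundary side. Indeed, such a side would be adjacent to $\zeta_i$ on its left, so it would be $\alpha_{i-1}$ or $\alpha_i$. That arc would have label $(\pm2,0)$ just before or just after the flip, and thus at some time after its own first flip. Two flips must still follow, and $(\pm4,0)$ is not simple, so that arc would be exceptional. Reversing time, a flip charged under (iii) has no boundary side either. Finally, a quadrilateral has at most two rungs among its sides, because they belong to the same strip, and no region is bordered by three rungs of one strip.

Each flip is therefore charged at most twice, and no charged flip is the first or last one at a boundary arc. As each regular index makes at least two charges, at least $n-12$ flips are charged.
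\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.klein}]
We show by induction that every path from $D_n^-$ to $D_n^+$ has length at least $3n-16$. This is trivial for $n\leq5$. For larger $n$, by Lemma~\ref{lem.count} we may assume that at least four flips are incident to some $\alpha_i$. Contract $\alpha_i$, and then $\alpha_{i-1}$ or $\alpha_{i+1}$, whose label still changes at least twice. This removes at least six flips. It also deletes two consecutive triangles from both strips, so what remains is a path from $D_{n-2}^-$ to $D_{n-2}^+$. This completes the induction, and Theorem~\ref{thm.main} then gives $c_\K=3$.
\end{proof}

\end{document}
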